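\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}

\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cH{{\mathcal H}}
\DeclareMathOperator{\conv}{conv}

\title{Real algebraic curves whose convex hulls have many facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The facets of the convex hull of a smooth real curve in $\RR^n$ lie in $n$-tangent hyperplanes. We study how many of these hyperplanes can carry a facet. We construct trigonometric curves of degree $d$ with at least a constant times $d^{\lfloor 2n/3\rfloor}$ facets, and smooth irreducible curves of degree at most $d$ with at least a constant times $d^n$ facets. In three-space, trigonometric curves can therefore have quadratically many facets, and arbitrary curves cubically many.
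\end{abstract}
\maketitle

\section{Introduction}
\noindent
Counting the hyperplanes tangent to a curve at several points goes back to de Jonqui\`eres. For a general rational curve of degree $d$ in $\PP^n$, his formula gives $2^n\binom{d-n}{n}$ hyperplanes with $n$ points of tangency. If the curve is real and its real locus is a compact subset of $\RR^n$, every facet of its convex hull lies in one of them. To carry a facet, however, the hyperplane has to leave the whole real curve on one side. In this paper we give lower bounds for the largest number of facets in a given degree.

Ranestad and Sturmfels \cite{RS} described the algebraic boundary of the convex hull of a space curve in terms of its edge surface and its tritangent planes. Their main examples are trigonometric curves, for which the count above bounds the number of facets by a cubic polynomial in the degree. Convex hulls of trigonometric curves were studied numerically by Ciripoi, Kaihnsa, L\"ohne and Sturmfels \cite{CKLS}. Facets of space sextics were considered by Kulkarni, Ren, Sayyary Namin and Sturmfels \cite{KRSS}, and facets of canonical curves by Kummer \cite{Kum}.

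Two comparisons suggest that facets are rare. The convex hull of a closed polygon with $d$ edges in $\RR^n$ has $O(d^{\lfloor n/2\rfloor})$ facets, by McMullen's upper bound theorem \cite{McM}. Moreover, if a generic closed space curve lies on the boundary of its convex hull, then it has four fewer tritangent supporting planes than osculating supporting planes \cite{RF}. For a rational curve this gives a bound linear in the degree. Our first result shows that the polygonal bound fails for trigonometric curves in every dimension $n\geq3$, except possibly $n=4$.

\begin{theorem}\label{thm:trig}
For every $n\geq 3$ there is $c_n>0$ such that, for all large $m$, some trigonometric curve of order $m$ in $\RR^n$ has a convex hull with at least $c_n m^{\lfloor 2n/3\rfloor}$ facets. For $n=3$ and every $m\geq3$, there is one with at least $\lfloor (m-1)^2/2\rfloor$ facets. These curves can be chosen to be smooth rational curves of degree $2m$.
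\end{theorem}

If the genus is not restricted and the real locus may be disconnected, the number of facets can be much larger.

\begin{theorem}\label{thm:general}
For every $n\geq3$ there is $c'_n>0$ such that, for all large $d$, some smooth irreducible real curve of degree at most $d$ in $\PP^n$ has its real locus in $\RR^n$ and a convex hull with at least $c'_n d^n$ facets. For $n=3$ and all integers $\alpha,\beta\geq1$ and $k\geq2$, there is such a curve of degree $6\alpha+4\beta+2k$ and genus $(2\alpha-1)(2\beta+k-1)$ with at least $2\alpha\beta(k-1)$ facets. In particular, space curves of even degree $d$ can have at least $d^3/648-O(d^2)$ facets.
\end{theorem}

We are not aware of earlier lower bounds of these orders. They fall short of determining the maximal order of growth, since we prove no new upper bound. For general trigonometric space curves, the exponent of the maximum now lies between $2$ and $3$.

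The basic configuration in our proofs adapts a known example from computational geometry. In it, a stack of large spheres and a ring of small ones have a convex hull of quadratic complexity; see \cite{BCDDY}. We show that limits of such configurations, and of their joins, can be carried by a single algebraic curve of small degree.

This paper is organized as follows. In Section~\ref{sec:prelim}, we fix notation and show that facets can be detected on limits of support functions. In Section~\ref{sec:families}, we construct families of limit functions with many vertices. In Section~\ref{sec:realization}, we realize these families by algebraic curves and prove Theorems~\ref{thm:trig} and~\ref{thm:general}.

\section{Real curves and their facets}\label{sec:prelim}
\noindent
A \emph{facet} of a compact set $K\subset\RR^n$ is an $(n-1)$-dimensional intersection of $\conv(K)$ with a supporting hyperplane. The facets of a real curve are those of its real locus, which we always require to avoid the hyperplane at infinity.

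A \emph{trigonometric curve of order $m$} is a map $\RR/2\pi\ZZ\to\RR^n$ whose coordinates are real trigonometric polynomials of degree at most $m$. In the variable $e^{it}$, it is a projection of the rational normal curve in $\PP^{2m}$. Suppose that $3\leq n\leq 2m$ and that the coefficients are general. The center of projection is then a general subspace of codimension $n$ in a fixed hyperplane. That hyperplane meets the secant variety of the rational normal curve in dimension at most $2$, so the center misses the secant variety. Hence a general trigonometric curve of order $m$ is the real locus of a smooth rational curve of degree $2m$.

We write points of $\RR^n$ as $(x,y)\in\RR\times\RR^{n-1}$. The \emph{support function} of a nonempty compact set $K$ is the convex function
\[
h_K(\xi)=\max_{(x,y)\in K}\bigl(x+\langle\xi,y\rangle\bigr),\qquad \xi\in\RR^{n-1}.
\]
If $(x,y)$ attains the maximum, then $y$ is a subgradient of $h_K$ at $\xi$.

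\begin{example}\label{ex:parabola}
Let $c\in\RR$ and $p,w\in\RR^{n-1}$. On the parabola $\tau\mapsto(c-\tau^2/2,\;p+\tau w)$, the maximum of $x+\langle\xi,y\rangle$ is
\begin{equation}\label{eq:parabolic}
h(\xi)=c+\langle p,\xi\rangle+\tfrac12\langle w,\xi\rangle^2 .
\end{equation}
For $w=0$ this is the support function of the point $(c,p)$. We call the functions \eqref{eq:parabolic} \emph{parabolic}.
\end{example}

\begin{definition}\label{def:vertex}
Let $\cH=(h_1,\dots,h_m)$ be a family of smooth convex functions on $\RR^{n-1}$. A point $\xi$ is a \emph{simple vertex} of $\cH$ if the following conditions hold:
\begin{itemize}
\item[$\triangleright$] Exactly $n$ of the functions attain the value $\max_j h_j(\xi)$ at $\xi$.
\item[$\triangleright$] The gradients at $\xi$ of these $n$ functions are affinely independent.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:stable}
Let $\cH=(h_1,\dots,h_m)$ have at least $N$ simple vertices. For $\delta>0$, let $K_1^\delta,\dots,K_m^\delta\subset\RR^n$ be nonempty compact sets such that $h_{K_j^\delta}\to h_j$ pointwise as $\delta\to0$. Let $K^\delta$ be any compact set at Hausdorff distance at most $\delta$ from $\bigcup_jK_j^\delta$. Then $K^\delta$ has at least $N$ facets for all small $\delta$.
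\end{lemma}

\begin{proof}
Replace $K_j^\delta$ by the set of points of $K^\delta$ at distance at most $\delta$ from it. This moves it by at most $\delta$ in the Hausdorff distance, so the limits are unchanged, and now $K^\delta=\bigcup_jK_j^\delta$. Put $h_j^\delta=h_{K_j^\delta}$. Pointwise convergence of finite convex functions on $\RR^{n-1}$ is uniform on compact sets \cite[Theorem 10.8]{Roc}.

Let $\xi_0$ be a simple vertex, and assume that $h_1,\dots,h_n$ are the maximal functions there. The map
\[
D=(h_1-h_n,\dots,h_{n-1}-h_n)\colon\RR^{n-1}\to\RR^{n-1}
\]
vanishes at $\xi_0$ and has an invertible derivative there. Choose a closed ball $B$ around $\xi_0$ on which $D$ is a diffeomorphism onto its image and on which $h_i>h_j$ for all $i\leq n<j$. Define $D^\delta$ in the same way from the functions $h_j^\delta$. For small $\delta$, it has Brouwer degree $\pm1$ on $B$ with respect to $0$, so it has a zero $\xi_\delta\in B$. Since $\xi_0$ is the only zero of $D$ in $B$, we have $\xi_\delta\to\xi_0$. For small $\delta$, the common value of $h_1^\delta,\dots,h_n^\delta$ at $\xi_\delta$ is $h_{K^\delta}(\xi_\delta)$.

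For $j\leq n$, choose $(x_j^\delta,y_j^\delta)\in K_j^\delta$ attaining this value. Then
\[
\langle y_j^\delta,e\rangle\leq h_j^\delta(\xi_\delta+e)-h_j^\delta(\xi_\delta)\qquad\text{for all }e\in\RR^{n-1}.
\]
Thus $y_j^\delta$ stays bounded, and each of its limit points is a subgradient of $h_j$ at $\xi_0$. It follows that $y_j^\delta\to\nabla h_j(\xi_0)$. For small $\delta$, the $n$ chosen points are therefore affinely independent, and $K^\delta$ has a facet with outer normal $(1,\xi_\delta)$. Distinct simple vertices give non-proportional normals, and hence distinct facets.
\end{proof}

\section{Parabolic families with many vertices}\label{sec:families}
\noindent
In this section we construct families of parabolic functions in one and two variables, and then combine them.

Fix $k\geq2$ and numbers $-1\leq s_1<\dots<s_k\leq0$. Let $\eta_1,\dots,\eta_\ell$ be distinct real numbers, and let $\zeta_1,\dots,\zeta_\ell\in[3,4]$. The $\zeta_j$ need not be distinct. For $\lambda>0$, consider the parabolic functions
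\begin{equation}\label{eq:family}
\begin{aligned}
f_i(a,b)&=\tfrac12a^2+\lambda s_i^3+s_ib, && 1\leq i\leq k,\\
g_j(a,b)&=\eta_ja-\tfrac12\eta_j^2+\lambda\zeta_j^3+\zeta_jb, && 1\leq j\leq\ell.
\end{aligned}
\end{equation}
They correspond to $k$ parabolas in parallel planes and to $\ell$ points.

\begin{lemma}\label{lem:plane}
For all sufficiently small $\lambda>0$, the family \eqref{eq:family} has at least $2(k-1)\ell$ simple vertices in $\RR^2$. Its restriction to the line $b=0$ has at least $2\ell$ simple vertices in $\RR$.
\end{lemma}

\begin{proof}
For $i<k$, put $b_i=-\lambda(s_i^2+s_is_{i+1}+s_{i+1}^2)$ and
\[
P_i(s)=(s-s_i)(s-s_{i+1})(s+s_i+s_{i+1}).
\]
Then $(\lambda s^3+sb_i)-(\lambda s_i^3+s_ib_i)=\lambda P_i(s)$. On the line $b=b_i$ we obtain
\[
f_r-f_i=\lambda P_i(s_r),\qquad g_j-f_i=\lambda P_i(\zeta_j)-\tfrac12(a-\eta_j)^2 .
\]
For $r\notin\{i,i+1\}$, the first two factors of $P_i(s_r)$ have the same sign and the third is negative. Hence $f_i=f_{i+1}>f_r$ on this line. All three factors of $P_i(\zeta_j)$ are positive. The set where $g_j\geq f_i$ is therefore the interval
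\[
|a-\eta_j|\leq\sqrt{2\lambda P_i(\zeta_j)}.
\]
For small $\lambda$, these $\ell$ intervals are pairwise disjoint. At either endpoint of the $j$-th interval, the maximal functions are exactly $f_i$, $f_{i+1}$ and $g_j$. Their gradients are $(a,s_i)$, $(a,s_{i+1})$ and $(\eta_j,\zeta_j)$, which are affinely independent because $a\neq\eta_j$. Each pair $(i,j)$ thus gives two simple vertices. Different pairs give different vertices, since the sets of maximal functions differ.

On the line $b=0$, the function $f_k$ is larger than all other $f_i$, and
\[
g_j-f_k=\lambda(\zeta_j^3-s_k^3)-\tfrac12(a-\eta_j)^2 .
\]
For small $\lambda$ we again obtain $\ell$ disjoint intervals of positive length. At the endpoints of the $j$-th one, exactly $f_k$ and $g_j$ are maximal, and their derivatives $a$ and $\eta_j$ differ.
\end{proof}

\begin{definition}\label{def:join}
Let $\cH$ and $\cH'$ be families on $\RR^{n-1}$ and $\RR^{n'-1}$. Their \emph{join} is the family on $\RR^{n-1}\times\RR^{n'-1}\times\RR=\RR^{n+n'-1}$ consisting of the functions
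\[
(\xi,\xi',u)\mapsto h(\xi)\quad(h\in\cH),\qquad (\xi,\xi',u)\mapsto h'(\xi')+u\quad(h'\in\cH').
\]
\end{definition}

\begin{lemma}\label{lem:join}
A join of parabolic families is parabolic. If $\cH$ and $\cH'$ have at least $N$ and $N'$ simple vertices, then their join has at least $NN'$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:parabolic}. Let $\xi$ and $\xi'$ be simple vertices, and put $u=\max_{h}h(\xi)-\max_{h'}h'(\xi')$. Exactly $n+n'$ functions of the join are maximal at $(\xi,\xi',u)$. Their gradients have the forms $(\nabla h,0,0)$ and $(0,\nabla h',1)$. In an affine relation among them, the last coordinate shows that the coefficients in each of the two groups sum to zero. The other coordinates then give an affine relation within each group, so all coefficients vanish.
\end{proof}

\begin{prop}\label{prop:families}
For every $n\geq3$ there is $c_n>0$ such that, for all large $m$, some family of $m$ parabolic functions on $\RR^{n-1}$ has at least $c_nm^{\lfloor2n/3\rfloor}$ simple vertices. For $n=3$ and $m\geq3$, there is one with at least $\lfloor(m-1)^2/2\rfloor$.
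\end{prop}

\begin{proof}
For $n=3$, apply Lemma~\ref{lem:plane} with $k-1=\lfloor(m-1)/2\rfloor$ and $\ell=\lceil(m-1)/2\rceil$.

In general, write $n=3q+e$ with $e\in\{0,1,2\}$, and put $\mu=\lfloor m/(q+1)\rfloor$. Take the join of $q$ copies of the family just described, each with $\mu$ functions. If $e=1$, join it with a single function on $\RR^0$, which has one simple vertex. If $e=2$, join it with the functions $a\mapsto ja-j^2/2$ for $1\leq j\leq\mu$, which have $\mu-1$ simple vertices.

By Lemma~\ref{lem:join}, the result has at least a constant times $\mu^{2q}$ simple vertices for $e\leq1$, and at least a constant times $\mu^{2q+1}$ for $e=2$. In each case the exponent is $\lfloor 2n/3\rfloor$. To reach exactly $m$ functions, add constants that are smaller than the maximal value at each of the vertices counted.
\end{proof}

\section{Realization by real algebraic curves}\label{sec:realization}
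\noindent
In this section we obtain the families above as limits of support functions of pieces of algebraic curves. For an integer $q\geq1$ and $1\leq l\leq q$, put $t_l=2\pi l/q$. We use the normalized Fej\'er kernels
\[
F_l(t)=\left(\frac{\sin\bigl(q(t-t_l)/2\bigr)}{q\sin\bigl((t-t_l)/2\bigr)}\right)^2
\qquad\text{and}\qquad
W_l(t)=\sin(t-t_l)\,F_l(t).
\]
These are trigonometric polynomials of degree at most $q-1$ and $q$, respectively. All $W_l$ vanish at all $t_r$. The values $F_l(t_r)$ and $W_l'(t_r)$ are $1$ for $r=l$ and $0$ otherwise.

\begin{lemma}\label{lem:arcs}
Let $c\colon\RR\to\RR$ and $p,w\colon\RR\to\RR^{n-1}$ be smooth and $2\pi$-periodic, with $w(t_l)=0$ for all $l$. Put
\[
\gamma_\delta(t)=\left(\frac{\cos qt-1}{q^2\delta^2}+c(t),\;\;p(t)+\frac{w(t)}{\delta}\right).
\]
As $\delta\to0$, we have, uniformly for $\tau$ in compact sets,
\begin{equation}\label{eq:limit}
\gamma_\delta(t_l+\delta\tau)\longrightarrow\bigl(c(t_l)-\tau^2/2,\;\;p(t_l)+\tau w'(t_l)\bigr).
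\end{equation}
The support function of the arc $\{\gamma_\delta(t):|t-t_l|\leq\pi/q\}$ converges pointwise to
\[
c(t_l)+\langle p(t_l),\xi\rangle+\tfrac12\langle w'(t_l),\xi\rangle^2 .
\]
\end{lemma}

\begin{proof}
The first claim is Taylor's formula. For the second, fix $\xi$. We have $1-\cos\theta\geq2\theta^2/\pi^2$ for $|\theta|\leq\pi$, and $|w(t)|\leq|t-t_l|\max|w'|$. At the point of the arc with $t=t_l+\delta\tau$, this gives
\[
x+\langle\xi,y\rangle\leq-\frac{2\tau^2}{\pi^2}+M(1+|\tau|),
\]
where $M$ does not depend on $\delta$. The value at $\tau=0$ does not depend on $\delta$ either. The maximum is therefore attained with $\tau$ in a fixed compact interval, and the claim follows from \eqref{eq:limit} and Example~\ref{ex:parabola}.
\end{proof}

\begin{prop}\label{prop:trig}
Let $3\leq n\leq2m$. If a family of $m$ parabolic functions on $\RR^{n-1}$ has at least $N$ simple vertices, then some trigonometric curve of order $m$ in $\RR^n$, smooth and of degree $2m$, has at least $N$ facets.
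\end{prop}

\begin{proof}
Write the functions as $h_l(\xi)=c_l+\langle p_l,\xi\rangle+\frac12\langle w_l,\xi\rangle^2$. Apply Lemma~\ref{lem:arcs} with $q=m$ and
\[
c=\sum_lc_lF_l,\qquad p=\sum_lp_lF_l,\qquad w=\sum_lw_lW_l .
\]
Then $\gamma_\delta$ is a trigonometric curve of order $m$. It is the union of $m$ arcs whose support functions converge to $h_1,\dots,h_m$. Choose a general trigonometric curve of order $m$ at uniform distance at most $\delta$ from $\gamma_\delta$. It is smooth of degree $2m$, and by Lemma~\ref{lem:stable} it has at least $N$ facets for small $\delta$.
\end{proof}

\begin{rem}
The envelope of $m$ algebraic functions of bounded degree in two variables has complexity $O(m^{2+\varepsilon})$ for every $\varepsilon>0$, by Halperin and Sharir \cite{HS}. Thus Proposition~\ref{prop:trig} cannot give an exponent larger than $2$ for $n=3$. Their bound does not apply directly to an arbitrary trigonometric curve, whose arcs do not have bounded degree.
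\end{rem}

A curve of high genus can approximate quadratically many isolated points. The next lemma gives the form of this fact that we need. We use affine coordinates $(v,s)$ on $\PP^1\times\PP^1$.

\begin{lemma}\label{lem:smoothing}
Let $A(v)$ be a real polynomial of degree $a\geq1$, and let $Z\subset[3,4]$ be a set of $\beta\geq1$ numbers. Put
\[
\Sigma=\{(v,s)\in\RR\times Z: A(v)=s\},\qquad
S=\Sigma\cup\bigcup_{i=1}^k\bigl(\RR\PP^1\times\{s_i\}\bigr).
\]
There are smooth irreducible real curves of bidegree $(2a,2\beta+k)$ in $\PP^1\times\PP^1$ whose real loci are arbitrarily close to $S$ in the Hausdorff distance.
\end{lemma}

\begin{proof}
Let $B(s)=\prod_{\zeta\in Z}(s-\zeta)$, and consider the form
\[
N_\varepsilon=(A(v)-s)^2+B(s)^2+\varepsilon\,(1+v^2)^a(1+s^2)^{\beta-1}(s^2-25)
\]
of bidegree $(2a,2\beta)$. Its sign is well defined on $\RR\PP^1\times\RR\PP^1$. The form $N_0$ is nonnegative, and its real zeros with $s\neq\infty$ are exactly the points of the finite set $\Sigma$. Fix small disjoint discs around these points. For small $\varepsilon>0$, the form $N_\varepsilon$ is negative on $\Sigma$ and positive outside the open discs. Indeed, positivity follows from compactness where $|s|\leq6$, and from the last summand where $|s|\geq6$ or $s=\infty$.

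Let $G$ be a general real form of bidegree $(2a,2\beta+k)$ close to $N_\varepsilon\prod_i(s-s_i)$. By Bertini's theorem, it defines a smooth irreducible curve. Its real zeros lie in the discs and in prescribed thin bands around the circles $s=s_i$. The form $G$ changes sign between the center and the boundary of each disc. It also changes sign on each segment $v=\mathrm{const}$ across each band. Hence its real zero set is close to $S$.
\end{proof}

We can now prove the two results of the introduction.

\smallskip
\noindent
\emph{Proof of Theorem \ref{thm:trig}.}
Apply Proposition~\ref{prop:trig} to the families of Proposition~\ref{prop:families}.
\hfill$\Box$

\smallskip
\noindent
\emph{Proof of Theorem \ref{thm:general}.}
Write $n=n_1+\dots+n_q$ with all $n_l\in\{2,3\}$. Fix integers $\alpha,\beta\geq1$ and $k\geq2$, numbers $s_i$ as in Section~\ref{sec:families}, and a set $Z\subset[3,4]$ with $\beta$ elements. We identify $\RR/2\pi\ZZ$ with $\RR\PP^1$ by $v=\psi(t)=\tan((t-t_*)/2)$, where $t_*$ is chosen so that all $v_l=\psi(t_l)$ are finite. A trigonometric polynomial of degree at most $q$ is then a polynomial of degree at most $2q$ in $v$, divided by $(1+v^2)^q$.

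We first place $\alpha\beta$ points near each of the lines $t=t_l$. For $\kappa>0$, put
\[
A_\delta(v)=\kappa\,\delta^{-\alpha}\prod_{l=1}^q\prod_{j=1}^\alpha(v-v_l-\delta j).
\]
As $\delta\to0$, the polynomial $A_\delta(v_l+\delta\sigma)$ in $\sigma$ converges coefficientwise to
\[
\kappa\,C_l\prod_{j=1}^\alpha(\sigma-j),\qquad\text{where}\quad C_l=\prod_{r\neq l}(v_l-v_r)^\alpha\neq0 .
\]
Fix $\kappa$ so large that each of these limits takes every value $\zeta\in Z$ at $\alpha$ distinct real points. For fixed $l$ we obtain $\alpha\beta$ pairs $(\sigma_{lj},\zeta_{lj})$. Their first coordinates are distinct, since the first coordinate determines the second. These simple solutions persist for small $\delta$. As $A_\delta$ has degree $q\alpha$, they account for all solutions of $A_\delta(v)=\zeta$. In the coordinates $(t,s)$, the set $\Sigma_\delta=\{A_\delta(v)=s,\ s\in Z\}$ therefore consists of the points
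\begin{equation}\label{eq:points}
\bigl(t_l+\delta\eta_{lj}+o(\delta),\;\zeta_{lj}\bigr),\qquad 1\leq l\leq q,\quad 1\leq j\leq\alpha\beta,
\end{equation}
where the numbers $\eta_{lj}=\sigma_{lj}/\psi'(t_l)$ are distinct for each $l$.

Let $\cH_l$ be the family \eqref{eq:family} with the data $(\eta_{lj},\zeta_{lj})_j$ if $n_l=3$, and its restriction to $b=0$ if $n_l=2$. Fix $\lambda>0$ so small that Lemma~\ref{lem:plane} applies for every $l$. By Lemma~\ref{lem:join}, the join $\cH$ of $\cH_1,\dots,\cH_q$ is a family on $\RR^{n-1}$ with at least
\begin{equation}\label{eq:count}
N=\prod_{l=1}^q2\alpha\beta\,(k-1)^{n_l-2}
\end{equation}
simple vertices.

Next we define a map $\Phi_\delta\colon(\RR/2\pi\ZZ)\times\RR\to\RR^n$. Its first coordinate is
\[
x=\frac{\cos qt-1}{q^2\delta^2}+\lambda s^3 ,
\]
and its other $n-1$ coordinates are
\[
\delta^{-1}W_l(t)\quad(1\leq l\leq q),\qquad sF_l(t)\quad(n_l=3),\qquad F_l(t)\quad(2\leq l\leq q).
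\]
We denote the dual variables by $a_l$, $b_l$ and $u_l$, respectively. We set $u_1=0$, and $b_l=0$ if $n_l=2$. For fixed $s$, the map $\Phi_\delta(\cdot,s)$ has the form considered in Lemma~\ref{lem:arcs}. The support function of the image of the arc $\{|t-t_l|\leq\pi/q,\ s=s_i\}$ thus converges to
\[
\tfrac12a_l^2+\lambda s_i^3+s_ib_l+u_l .
\]
By \eqref{eq:limit}, the support function of the image of the point \eqref{eq:points} converges to
\[
\eta_{lj}a_l-\tfrac12\eta_{lj}^2+\lambda\zeta_{lj}^3+\zeta_{lj}b_l+u_l .
\]
These are exactly the functions of $\cH$. Let $S_\delta$ be the union of $\Sigma_\delta$ and the $k$ circles $s=s_i$. By Lemma~\ref{lem:stable}, it suffices to find, for each small $\delta$, a smooth curve of the required degree whose real locus is within Hausdorff distance $\delta$ of $\Phi_\delta(S_\delta)$.

Lemma~\ref{lem:smoothing} provides a smooth irreducible real curve $C\subset\PP^1\times\PP^1$ of bidegree $(2q\alpha,2\beta+k)$ whose real locus avoids $s=\infty$ and is mapped by $\Phi_\delta$ to within Hausdorff distance $\delta/2$ of $\Phi_\delta(S_\delta)$. The map $\Phi_\delta$ is given by $n+1$ real forms of bidegree $(2q,3)$. The one that serves as common denominator has no real zero with $s\neq\infty$. Replace these forms by general real forms close to them. The line bundle $\mathcal O(2q,3)$ is very ample and $n\geq3$, so the new forms embed $C$ in $\PP^n$. For a small enough perturbation, the real locus of the image lies in $\RR^n$ and is within Hausdorff distance $\delta$ of $\Phi_\delta(S_\delta)$. For small $\delta$, the image thus has at least $N$ facets. Its degree and genus are
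\[
3\cdot2q\alpha+2q(2\beta+k)=2q(3\alpha+2\beta+k)
\qquad\text{and}\qquad
(2q\alpha-1)(2\beta+k-1).
\]

Taking $\alpha=\beta=k-1=\mu$ in \eqref{eq:count} gives $N=2^q\mu^n$ in degree $2q(6\mu+1)$. This proves the first claim. For $n=3$ we have $q=1$, which proves the second. Finally, for a large even $d$, take $\alpha=\lfloor d/18\rfloor$, $\beta=\lfloor d/12\rfloor$ and $k=(d-6\alpha-4\beta)/2$. Then $k\geq d/6$, and $2\alpha\beta(k-1)\geq d^3/648-O(d^2)$.
\hfill$\Box$

\end{document}
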